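\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{corollary}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem,style=definition]{example}
\declaretheorem[sibling=theorem,style=definition]{remark}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Occ}{\textsf{Occ}}
\newcommand{\depth}{\textsf{depth}}

\title{Frequent Substrings: A Short Proof and the Exact Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
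A non-empty substring of a text is \emph{frequent} if it has more occurrences than letters. Bals, Charalampopoulos, Lachish, Pissis, and Verbeek [ESA 2026] showed that a text of length $n$ has at most $n$ frequent substrings, and used this to turn reporting indexes into counting indexes. We prove their theorem with one chain of inequalities: the number of frequent substrings is at most the total length of the prefix-maximal ones, which is at most their total number of occurrences, which is at most $n$. The same chain proves their lemma on rooted trees and all their variants with scaled thresholds. Separately, by tracking the slack in the chain, we show that the largest number of frequent substrings in a text of length $n$ is exactly $n+3-\lceil 2\sqrt{n+2}\,\rceil$.
\end{abstract}

\section{Introduction}

A text index stores a string $T=T[1\dd n]$ so that questions about a pattern $P$ of length $m$ can be answered without scanning $T$. Let $\Occ_T(P)$ denote the set of positions of $T$ at which $P$ starts. A \emph{reporting} query lists this set, or part of it, whereas a \emph{counting} query returns a number derived from it. The suffix tree~\cite{Wei73} handles the plain versions of both in $\cO(n)$ space, with query times $\cO(m+|\Occ_T(P)|)$ and $\cO(m)$, respectively. Finer counts, such as the largest number of non-overlapping occurrences, have traditionally called for purpose-built structures~\cite{AP96}.

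Bals, Charalampopoulos, Lachish, Pissis, and Verbeek~\cite{BCLPV26} recently found a general method for such counts. Call a non-empty string $U$ \emph{frequent} in $T$ if $|U|<|\Occ_T(U)|$. If a pattern is not frequent, then listing its occurrences costs no more than reading it. Their main theorem says that the remaining patterns are few enough to be tabulated.

\begin{restatable}[\cite{BCLPV26}]{theorem}{stringthm}\label{thm:string}
A string $T$ of length $n$ has at most $n$ frequent substrings.
\end{restatable}

Their proof goes through a lemma on rooted trees, applied to the suffix trie. It orders the leaves, sends each relevant node of depth $d$ to its $(d+1)$th leaf descendant, and verifies injectivity by a case analysis that compares offsets in nested intervals of leaves. We give a proof in three sentences that needs no trie, ordering, injection, or case analysis. It looks only at the frequent substrings that are not proper prefixes of other frequent substrings.

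The closest argument we know is in the space analysis of the compact counting indexes of Pissis and Thankachan~\cite[Section~4]{PT26}. They select at most one node on each heavy path of the suffix tree, store answers for prefixes of its label, and charge these answers to the leaves below the node. A further argument about heavy children shows that no two of the charged nodes lie on a common root-to-leaf path. Our proof likewise charges prefixes to disjoint sets of occurrences. The simplification is that the prefix-maximal frequent strings account for \emph{all} frequent strings, and their occurrence sets are disjoint by definition, so both the decomposition and the tree can be dropped. The disjointness of the subtrees below the lowest nodes with a given property is itself a standard tool; see, e.g., Alstrup, Husfeldt, and Rauhe~\cite{AHR98}.

For completeness, we also derive the algorithmic form of Theorem~\ref{thm:string}. The strategy is that of Bals et al., with a plain trie in place of their augmented suffix tree.

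\begin{restatable}[Algorithmic Framework~\cite{BCLPV26}]{theorem}{frameworkthm}\label{thm:framework}
Suppose that an index $D$ for a text $T$ of length $n$ answers each length-$m$ pattern $P$ with an output of size $w$ in $\cO(m+|\Occ_T(P)|+w)$ time. Then the same queries can be answered in $\cO(m+w)$ time using $\cO(|D|+wn)$ space.
\end{restatable}

Bals et al.\ also scale the threshold up and down by an integer factor (Corollaries~1.3 and~1.4 in the arXiv version of~\cite{BCLPV26}). Each direction has its own proof: one assigns blocks of leaves to nodes, and the other concatenates copies of the text. Our argument gives both at once, for any real factor.

\begin{restatable}{corollary}{scaledcor}\label{cor:scaled}
For every real $\tau>0$, a string $T$ of length $n$ has at most $n/\tau$ non-empty substrings $U$ with $\tau|U|<|\Occ_T(U)|$.
\end{restatable}

Finally, for every square $n\ge4$, Bals et al.\ exhibit a string of length $n$ with $n-2\sqrt n+2$ frequent substrings. A closer look at our chain of inequalities shows that their example is optimal, and determines the maximum for every $n$. None of the preceding results depends on this refinement.

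\begin{restatable}{theorem}{exactthm}\label{thm:exact}
For every $n\ge1$, the maximum number of frequent substrings over all strings of length $n$, over arbitrary alphabets, is $n+3-\lceil2\sqrt{n+2}\,\rceil$.
\end{restatable}

\paragraph{Paper organization.} Section~\ref{sec:lemma} contains the short proofs of the tree lemma and of Theorem~\ref{thm:string}, followed by a lower bound. Section~\ref{sec:framework} derives Theorem~\ref{thm:framework}, and Section~\ref{sec:general} treats scaled thresholds. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.

\section{The Combinatorial Lemma}\label{sec:lemma}

In a rooted tree, the root has depth $0$, and every node counts as its own ancestor and descendant. We write $\cL(v)$ for the set of leaf descendants of a node $v$.

\begin{lemma}[\cite{BCLPV26}]\label{lem:tree}
A rooted tree with $L$ leaves has at most $L$ nodes $v$ with $\depth(v)<|\cL(v)|$.
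\end{lemma}

\begin{proof}
Let $\cS$ be the set of these nodes, and let $\cM$ consist of those with no proper descendant in $\cS$. Every node of $\cS$ is one of the $\depth(v)+1$ ancestors of some $v\in\cM$, and the subtrees rooted at the nodes of $\cM$ are disjoint. Hence
\[
|\cS|\;\le\;\sum_{v\in\cM}(\depth(v)+1)\;\le\;\sum_{v\in\cM}|\cL(v)|\;\le\;L.\qedhere
\]
\end{proof}

For strings, the argument can be given directly, without the lemma or a trie.

\stringthm*

\begin{proof}
Let $\cF$ be the set of frequent substrings of $T$, and let $\cM$ consist of those that are not a proper prefix of a member of $\cF$. Every member of $\cF$ is one of the $|M|$ non-empty prefixes of some $M\in\cM$. No two members of $\cM$ start at the same position of $T$, since one would then be a prefix of the other. Hence
\begin{equation}\label{eq:chain}
|\cF|\;\le\;\sum_{M\in\cM}|M|\;\le\;\sum_{M\in\cM}|\Occ_T(M)|\;\le\;n.\qedhere
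\end{equation}
\end{proof}

\begin{example}
For $T=\texttt{aabaabaab}$, we have $\cF=\{\texttt{a},\texttt{aa},\texttt{ab},\texttt{b}\}$ and $\cM=\{\texttt{aa},\texttt{ab},\texttt{b}\}$. The members of $\cM$ occur at $\{1,4,7\}$, $\{2,5,8\}$, and $\{3,6,9\}$, and~\eqref{eq:chain} reads $4\le5\le9\le9$.
\end{example}

\begin{remark}
Theorem~\ref{thm:string} also follows from the fact that \emph{prepending a letter creates at most one frequent substring}. Each prefix of the resulting text $T$ has gained one occurrence, and no other string has gained any. So a newly frequent string is a prefix $U$ of $T$ with $|\Occ_T(U)|-|U|=1$. This difference strictly decreases as the prefix grows, so there is at most one such $U$. This is an incremental form of the injection in~\cite{BCLPV26}, in the style of the bound on distinct palindromes of Droubay, Justin, and Pirillo~\cite{DJP01}.
\end{remark}

The periodic strings used in~\cite{BCLPV26} for square lengths give the following lower bound for all lengths.

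\begin{proposition}\label{prop:lower}
For every $n\ge1$, some string of length $n$ has at least $n+3-\lceil2\sqrt{n+2}\,\rceil$ frequent substrings.
\end{proposition}

\begin{proof}
Put $b=\lceil2\sqrt{n+2}\,\rceil\ge4$ and $q=\lfloor b/2\rfloor\ge2$. Let $T$ be the length-$n$ prefix of $(a_1a_2\cdots a_{q-1})^\infty$, where the letters $a_i$ are distinct.

Take an integer $x\in[q,n+1]$ that is not a multiple of $q$, and write $x=\ell q+i$ with $\ell\ge1$ and $i\in[1,q-1]$. The string $T[i\dd i+\ell-1]$ occurs at the $\ell+1$ positions $i,\,i+(q-1),\,\dots,\,i+\ell(q-1)$, because the last of these occurrences ends at $x-1\le n$. It is therefore frequent. Its length and first letter determine $x$, so $T$ has at least
\[
(n+1)-(q-1)-\lfloor(n+1)/q\rfloor
\]
frequent substrings. Since $q(b-q)=\lfloor b^2/4\rfloor\ge n+2$, we have $\lfloor(n+1)/q\rfloor\le b-q-1$, and the displayed quantity is at least $n+3-b$.
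\end{proof}

\section{Algorithmic Framework}\label{sec:framework}

We work in the word-RAM model, with every letter fitting in a word. The only external tool is perfect hashing.

\begin{lemma}[\cite{FKS84}]\label{lem:dict}
A fixed set of $N$ one-word keys, each with a one-word value, can be stored in $\cO(N)$ words so that look-ups take $\cO(1)$ time in the worst case.
\end{lemma}

\frameworkthm*

\begin{proof}
A non-empty prefix of a frequent string is frequent, as it is no longer and occurs at least as often. By Theorem~\ref{thm:string}, the uncompacted trie of the frequent substrings thus has at most $n+1$ nodes. At each node, store the outgoing edges using Lemma~\ref{lem:dict}, together with the answer of $D$ for the string that the node spells. Including $D$, this takes $\cO(|D|+wn)$ space.

Given $P$, follow its letters from the root in $\cO(m)$ time. If all of $P$ is spelled, return the stored answer. Otherwise $P$ is not frequent, so $|\Occ_T(P)|\le m$ and $D$ answers in $\cO(m+w)$ time.
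\end{proof}

\section{Generalized Combinatorial Lemma}\label{sec:general}

The definition of ``frequent'' enters~\eqref{eq:chain} only through the middle inequality, so changing the threshold changes only that step. The next lemma extends~\cite[Lemma~5.1]{BCLPV26} to all positive real $\tau$.

\begin{lemma}\label{lem:general}
For every real $\tau>0$, a rooted tree with $L$ leaves has at most $L/\tau$ non-root nodes $v$ with $\tau\cdot\depth(v)<|\cL(v)|$.
\end{lemma}

\begin{proof}
Let $\cS$ be the set of these nodes, and let $\cM$ consist of those with no proper descendant in $\cS$. Every node of $\cS$ is one of the $\depth(v)$ non-root ancestors of some $v\in\cM$, and the subtrees rooted at the nodes of $\cM$ are disjoint. Hence
$\tau|\cS|\le\sum_{v\in\cM}\tau\cdot\depth(v)\le\sum_{v\in\cM}|\cL(v)|\le L$.
\end{proof}

\scaledcor*

\begin{proof}
Let $\cF$ be the set of these substrings, and define $\cM$ from $\cF$ as in the proof of Theorem~\ref{thm:string}. The outer inequalities of~\eqref{eq:chain} hold for the same reasons, so
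$\tau|\cF|\le\sum_{M\in\cM}\tau|M|\le\sum_{M\in\cM}|\Occ_T(M)|\le n$.
\end{proof}

Taking $\tau$ to be an integer gives~\cite[Corollary~1.3]{BCLPV26}. Taking $\tau=1/t$ for an integer $t\ge1$ shows that at most $nt$ non-empty substrings satisfy $|U|<t\cdot|\Occ_T(U)|$, which is~\cite[Corollary~1.4]{BCLPV26}.

\section{The Exact Bound}\label{sec:exact}

Let $\cF$ and $\cM$ be as in the proof of Theorem~\ref{thm:string}; all sums below range over $M\in\cM$. The middle step of~\eqref{eq:chain} loses at least one unit for each member of $\cM$. We find a further unit of loss for each non-empty proper suffix of a longest frequent substring.

\begin{lemma}\label{lem:slack}
Suppose that $\cF\neq\emptyset$. Let $k=|\cM|$, and let $h$ be the maximum length of a frequent substring. Then $|\cF|+k+h-1\le n$.
\end{lemma}

\begin{proof}
Let $j$ be the last position at which a frequent substring of length $h$ starts, and let $H=T[j\dd j+h-1]$. The suffixes $H_t=T[j+t\dd j+h-1]$, for $t\in[1,h-1]$, are distinct. They are shorter than $H$ and occur at least as often, so they are frequent, and each is a prefix of some member of $\cM$.

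Let $s$ be the number of strings $H_t$ that are prefixes of two or more members of $\cM$. Say that $H_t$ \emph{belongs to} $M$ if $M$ is the only member of $\cM$ with prefix $H_t$, and let $c_M$ be the number of strings $H_t$ that belong to $M$. The sum $\sum|M|$ counts every frequent string at least once, and the $s$ shared strings at least twice. Therefore
\begin{equation}\label{eq:slack}
s+\sum c_M=h-1\qquad\text{and}\qquad|\cF|+s\le\sum|M|.
\end{equation}

Let $V_M$ be the shortest among $M$ and the strings that belong to $M$. It is a prefix of all of them, and it is a prefix of no member of $\cM$ other than $M$. In particular, $V_M$ is not a prefix of $V_{M'}$ for $M'\ne M$, so the sets $\Occ_T(V_M)$ are pairwise disjoint. We claim that
\begin{equation}\label{eq:claim}
|\Occ_T(V_M)|\ge|M|+1+c_M.
\end{equation}
If $c_M=0$, this holds because $V_M=M$ is frequent. Otherwise, let $t$ be the smallest index such that $H_t$ belongs to $M$. The strings that belong to $M$ give $c_M$ occurrences of $V_M$ at positions $j+t$ or later. It remains to find $|M|+1$ occurrences before position $j+t$.
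\begin{itemize}
\item If $|M|=h$, take the occurrences of $M$. There are at least $|M|+1$ of them, and by the choice of $j$ none is larger than $j$.
\item If $|M|<h$, note that $j$ is the last occurrence of $H$, so $H$ has at least $h\ge|M|+1$ occurrences $i<j$. Each gives an occurrence $i+t<j+t$ of $H_t$, and hence of $V_M$.
\end{itemize}
This proves~\eqref{eq:claim}. Summing over $\cM$ and applying~\eqref{eq:slack}, we obtain
\[
n\;\ge\;\sum|\Occ_T(V_M)|\;\ge\;\sum|M|+k+\sum c_M\;\ge\;|\cF|+k+h-1.\qedhere
\]
\end{proof}

\exactthm*

\begin{proof}
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, let $f=|\cF|$. If $f>0$, then~\eqref{eq:chain} gives $f\le\sum|M|\le kh$, so $k+h\ge2\sqrt f$. Lemma~\ref{lem:slack} then yields $(\sqrt f+1)^2\le n+2$, which also holds when $f=0$. Thus
\[
f\le\bigl(\sqrt{n+2}-1\bigr)^2=n+3-2\sqrt{n+2},
\]
and the bound follows because $f$ is an integer.
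\end{proof}

For $n=r^2$ with $r\ge2$, we have $\lceil2\sqrt{n+2}\,\rceil=2r+1$. The maximum is then $n-2\sqrt n+2$, the value attained by the example of Bals et al.

\end{document}
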